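\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\FCsp}{\mathrm{FCsp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cut}[1]{#1^{\flat}}

\title{Cutting String Graphs\\[1ex]
  \large A Short Proof of Freeness for Traced and Compact Closed Categories}
\author{Claude}
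\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String graphs are a discrete form of string diagram, in which a wire is a chain
or cycle of vertices. Kissinger showed that, when the lengths of wires are
ignored, they form the free symmetric traced category and the free compact
closed category on a monoidal signature. We give a short proof of both results.
A graph is evaluated by cutting it at every interior wire-vertex and taking a
single trace. Before wire lengths are forgotten, this evaluation commutes with
disjoint union, reordering and feedback directly by the trace axioms. One
identity then gives both functoriality and independence of wire length. The
compact closed case follows by treating caps and cups as boxes.
\end{abstract}

\section{Introduction}

A string diagram describes a composite process by drawing its parts as boxes and
connecting them with wires. The notation goes back to Penrose~\cite{Pen}, and in
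1991 Joyal and Street~\cite{JS} justified it for diagrams without feedback by
showing that they form free monoidal categories. Freeness is what makes a
calculation with diagrams a proof: two expressions have the same diagram exactly
when the axioms force them to be equal. In his thesis, Kissinger obtained the
corresponding result for diagrams with feedback, represented as \emph{string
graphs}.

\begin{theorem*}[\cite{Kis12}]
For every monoidal signature $T$, the category $\FCsp^+(\mathbb H,T)$ of string
graphs up to wire-homeomorphism is the free strict symmetric traced category on
$T$. Its signed version $\FCsp(\mathbb H,T)$ is the free compact closed category
on $T$.
\end{theorem*}

Results of this kind have been reached by several routes
(see~\cite{Sel} for a survey). For boxes with one input and one output, they are
due to Kelly and Laplaza~\cite{KL} and to Abramsky~\cite{Abr}. For general
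boxes, C\u{a}z\u{a}nescu and \c{S}tef\u{a}nescu~\cite{CS1} used normal forms for
flowchart schemes. Hasegawa, Hofmann and Plotkin~\cite{HHP} used networks,
building on Hasegawa's thesis~\cite{Has}, and Kaye and Ghica~\cite{Kaye,GK} used
hypergraphs. The proof in~\cite{Kis12} contracts one pair of indices at a time.
It needs three calculations, to commute contractions, to reorder factors and to
remove identities, and it leaves functoriality to the reader. Kissinger's later
proof~\cite{Kis13} goes through abstract tensor systems, an auxiliary structure
with eight axioms. The argument closest to ours is that of Clavier, Foissy and
Paycha for wheeled props (\cite{CFP1,CFP2}, see also \cite[\S1.6.4]{Cla}). They
cut one edge at a time and proceed by induction, with bare wires and circles as
separate sorts of edge.

The proof given here rests on one observation. If a string graph is cut at
\emph{all} of its interior wire-vertices, then joining an output to an input
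\emph{does not change the cut graph}. This is true even when the join lengthens
a bare wire or closes a circle, provided we have not yet forgotten the lengths
of wires. So we evaluate graphs first and pass to the quotient last.
Preservation of the trace is then an instance of a trace axiom, and composition
and wire-homeomorphism are handled together by Lemma~\ref{lem:yank}. The traced
case needs no indexed contractions, no auxiliary algebraic structure, no
induction over graphs or terms, and no special treatment of circles. Its only
outside ingredient is Mac Lane's coherence theorem for symmetries. The compact
closed case also uses the fact that duals induce a trace, but it does not use
the Int construction.

Several of the ideas are borrowed. Writing a diagram as the trace of a permuted
product of generators is the normal form of~\cite{CS1}. Recovering composition
from feedback appears in~\cite{CS2,CFP1}, and Lemma~\ref{lem:yank} is a form of
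the well-known generalised yanking identity. Edges between wire-vertices play
the part of the $\delta$-elements of~\cite{Kis13}. Imposing yanking only at the
end is the approach of Katis, Sabadini and Walters~\cite{KSW}, and drawing caps
and cups as boxes is folklore. Our contribution is an arrangement of these ideas
in which almost nothing is left to calculate.

Sections~\ref{sec:cats} and~\ref{sec:graphs} set up the categories and graphs in
the statement. The proof itself is in section~\ref{sec:free}.

\section{Monoidal Categories}\label{sec:cats}

As in the freeness theorems of~\cite{Kis12}, monoidal categories and monoidal
functors are strict. We write $\sigma$ for the symmetry.

\begin{definition}
A \emph{symmetric traced category} is a symmetric monoidal category equipped
with maps $\Tr^X:\hom(A\otimes X,B\otimes X)\to\hom(A,B)$ such that, whenever
the types match:
\begin{enumerate}
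\item $\Tr^X((g\otimes 1_X)\circ f\circ(h\otimes 1_X))=g\circ\Tr^X(f)\circ h$,
\item $\Tr^Y(f\circ(1_A\otimes g))=\Tr^X((1_B\otimes g)\circ f)$,
\item $\Tr^I(f)=f$ and $\Tr^{X\otimes Y}(f)=\Tr^X(\Tr^Y(f))$,
\item $\Tr^X(g\otimes f)=g\otimes\Tr^X(f)$,
\item $\Tr^X(\sigma_{X,X})=1_X$.
\end{enumerate}
A \emph{traced functor} is a symmetric monoidal functor that preserves $\Tr$.
\end{definition}

\begin{lemma}\label{lem:yank}
For $f:A\to D\otimes X$ and $h:D\otimes X\to B$ in a symmetric traced category,
\[
\Tr^X\big((h\otimes 1_X)\circ(1_D\otimes\sigma_{X,X})\circ(f\otimes 1_X)\big)
=h\circ f.
\]
\end{lemma}

\begin{proof}
By axioms 1 and 4, the left side is
$h\circ(1_D\otimes\Tr^X(\sigma_{X,X}))\circ f$. Apply axiom 5.
\end{proof}

\begin{definition}
A \emph{compact closed category} is a symmetric monoidal category in which every
object $X$ has a chosen \emph{dual}. This is an object $X^*$ with a cap
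$e_X:I\to X^*\otimes X$ and a cup $d_X:X\otimes X^*\to I$ such that
\begin{equation}\label{eq:snake}
(d_X\otimes 1_X)\circ(1_X\otimes e_X)=1_X,\qquad
(1_{X^*}\otimes d_X)\circ(e_X\otimes 1_{X^*})=1_{X^*}.
\end{equation}
\end{definition}

Every compact closed category is symmetric traced~\cite[\S3]{JSV}, with
\[
\Tr^X(f)=(1_B\otimes d_X)\circ(f\otimes 1_{X^*})\circ
(1_A\otimes(\sigma_{X^*,X}\circ e_X)).
\]

\begin{definition}
A \emph{monoidal signature} $T=(O,M,\dom,\cod)$ has a set $O$ of letters and a
set $M$ of generators, and gives each $g\in M$ two words $\dom(g),\cod(g)$ over
$O$. A \emph{valuation} $F:T\to\V$ assigns an object $FZ$ to each letter $Z$,
hence by tensor product an object to each word, and assigns a morphism
$Fg:F(\dom(g))\to F(\cod(g))$ to each generator.
\end{definition}

A \emph{permutation} $p:A\to B$ of words is a bijection between their positions
that preserves letters. Words and permutations form a symmetric monoidal
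category under concatenation. Mac Lane's coherence theorem~\cite[XI.1]{Mac} says
that, for symmetric monoidal $\V$, any assignment $Z\mapsto FZ$ extends uniquely
to a symmetric monoidal functor from this category to $\V$. We leave this
functor out of the notation, so that words and permutations also denote their
images in $\V$.

\section{String Graphs}\label{sec:graphs}

\begin{definition}
A \emph{string graph} over $T$ is a finite directed graph whose vertices are
\emph{wire-vertices}, with types in $O$, and \emph{box-vertices}, with types in
$M$, subject to the following conditions.
\begin{enumerate}
\item The in-edges of a box-vertex of type $g$ are numbered, and come from
wire-vertices whose types spell $\dom(g)$. Its out-edges are numbered, and go to
wire-vertices whose types spell $\cod(g)$.
\item Every other edge joins wire-vertices of the same type.
\item No wire-vertex has two in-edges or two out-edges.
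\end{enumerate}
A wire-vertex is an \emph{input} if it has no in-edge and an \emph{output} if it
has no out-edge. These make up the \emph{boundary}, and the other wire-vertices
are \emph{interior}.
\end{definition}

By a \emph{graph} $G:A\to B$ we mean a string graph with no isolated
wire-vertices, together with orderings of its inputs and of its outputs, whose
types spell $A$ and $B$. These are the positive framed cospans of~\cite{Kis12}.
We identify graphs that are isomorphic by a map preserving types, numberings and
orderings. Equality of graphs therefore still takes account of the lengths of
wires.

\begin{example}
For $g\in M$, the graph $E(g):\dom(g)\to\cod(g)$ is one box-vertex of type $g$
with a separate wire-vertex on each of its edges, ordered by their numbers. For
$Z\in O$, the graph $\one_Z:Z\to Z$ is one edge between two distinct
wire-vertices. We call these two kinds of graph \emph{cells}.
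\end{example}

\begin{definition}\label{def:ops}
There are three basic operations on graphs.
\begin{itemize}
\item \emph{Union.} $G\otimes H$ is the disjoint union, with the inputs and
outputs of $G$ listed first.
\item \emph{Reordering.} For $G:A\to B$ and permutations $p:A'\to A$ and
$q:B\to B'$, the graph $q\cdot G\cdot p:A'\to B'$ is $G$ with its inputs
reordered by $p$ and its outputs by $q$.
\item \emph{Fusing.} For $G:AX\to BX$, the graph $\tr^X(G):A\to B$ is obtained
by identifying each output in the suffix $X$ with the corresponding input. Each
such pair becomes one interior wire-vertex.
\end{itemize}
\end{definition}

For a word $A$, let $\one_A$ be the union of the cells $\one_Z$ for its letters.
The \emph{composite} of $G:A\to B$ and $H:B\to C$ fuses the outputs of $G$ with
the inputs of $H$. That is,
\begin{equation}\label{eq:comp}
H\circ G=\tr^B\big(\sigma_{B,C}\cdot(G\otimes H)\big).
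\end{equation}

\subsection{Wire-Homeomorphism}

The wire-vertices of a graph, with the edges between them, form disjoint chains
and cycles called \emph{wires}. Two graphs are \emph{wire-homeomorphic}, written
$G\sim H$, if they differ only in the number of vertices on each wire. This
equivalence relation is generated by a single move.

\begin{definition}
To \emph{stretch} a wire-vertex $v$ is to replace it by an edge $v'\to v''$,
giving any in-edge of $v$ to $v'$ and any out-edge to $v''$. If $v$ was on the
boundary, the new boundary vertex takes its place in the ordering.
\end{definition}

Stretching a boundary vertex is the same as fusing a copy of $\one_Z$ to it. In
particular, stretching the last output of $G$, or its last input, gives
respectively
\begin{equation}\label{eq:stretch}
\tr^Z\big((1\otimes\sigma_{Z,Z})\cdot(G\otimes\one_Z)\big)
\qquad\text{or}\qquad
\tr^Z\big((G\otimes\one_Z)\cdot(1\otimes\sigma_{Z,Z})\big),
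\end{equation}
where $Z$ is the type of that vertex.

\subsection{Categories of String Graphs}

The objects of $\FCsp^+(\mathbb H,T)$ are words, and its morphisms are
wire-homeomorphism classes $|G|$ of graphs. (The symbol $\mathbb H$ names the
rewrite system by which~\cite{Kis12} presents $\sim$. We only need the relation
itself.) For completeness, we include the check that this is a traced category.

\begin{proposition}\label{prop:cat}
$\FCsp^+(\mathbb H,T)$ is a symmetric traced category under $\circ$, $\otimes$
and $\tr$, with identities $|\one_A|$ and symmetries
$|\sigma_{A,B}\cdot\one_{AB}|$.
\end{proposition}

\begin{proof}
Stretching an argument of a basic operation stretches the result, so the
operations are defined on classes. The associativity of $\circ$ and $\otimes$,
the unit law for $\otimes$, the interchange law, and axioms 3 and 4 are
equalities of graphs. Since fusing on a copy of $\one_Z$ is a stretch,
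\begin{equation}\label{eq:perm}
(q\cdot\one)\circ G\sim q\cdot G
\qquad\text{and}\qquad
G\circ(p\cdot\one)\sim G\cdot p.
\end{equation}
This gives the unit laws for $\circ$. It also reduces the laws for the symmetry
to those for permutations and to the equality
$\sigma\cdot(G\otimes H)=(H\otimes G)\cdot\sigma$. In axioms 1 and 2 the
identities only stretch boundary vertices of $f$, and otherwise both sides fuse
the same pairs of vertices. Axiom 5 reads $\one_X\circ\one_X\sim\one_X$,
by~\eqref{eq:comp}.
\end{proof}

A \emph{signed graph} is defined like a graph, except that its boundary is
divided arbitrarily into two ordered lists, the domain and the codomain. An
output in the domain or an input in the codomain is called \emph{negative}, and
contributes the letter $Z^*$ in place of its type $Z$. Graphs are thus the
signed graphs with no negative vertices. The composite $H\circ G$ fuses the
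codomain of $G$ with the domain of $H$, which always pairs an input with an
output.

Words in the letters $Z,Z^*$ and wire-homeomorphism classes of signed graphs
form the category $\FCsp(\mathbb H,T)$. A single edge, with its ends placed as
the types require, gives each of $\one_{Z^*}:Z^*\to Z^*$, $e_Z:I\to Z^*Z$ and
$d_Z:ZZ^*\to I$. The symmetric monoidal laws hold as in
Proposition~\ref{prop:cat}. Equations~\eqref{eq:snake} hold for $e_Z$ and $d_Z$
because each side is a single chain of edges. So every letter, and hence every
word, has a dual.

In both categories, $Z\mapsto Z$ and $g\mapsto|E(g)|$ define a valuation, which
we call $E$.

\section{Free Monoidal Categories}\label{sec:free}

\subsection{The Value of a Graph}

Fix a symmetric traced category $\V$ and a valuation $F:T\to\V$. We shall give
each graph $G:A\to B$ a \emph{value} $\val G:A\to B$ in $\V$. For cells, put
$\val{E(g)}=Fg$ and $\val{\one_Z}=1_Z$.

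Call a graph $K$ \emph{flat} if it has no interior wire-vertices. Each of its
wire-vertices then meets exactly one edge, so its connected components are
cells. Listing them as $K_1,\dots,K_n$ determines permutations $p,q$ with
$K=q\cdot(K_1\otimes\dots\otimes K_n)\cdot p$, and we put
\begin{equation}\label{eq:flat}
\val K=q\circ(\val{K_1}\otimes\dots\otimes\val{K_n})\circ p.
\end{equation}
Exchanging two neighbours in the list changes $p$ and $q$ by the corresponding
symmetries. By naturality of $\sigma$, the value is therefore independent of the
listing.

Now let $G:A\to B$ be any graph. List its interior wire-vertices, and let $U$ be
the word of their types. \emph{Cut} each of them into an output, which keeps the
in-edge, and an input, which keeps the out-edge. Appending these, in the listed
order, to the outputs and inputs of $G$ gives a flat graph $\cut G:AU\to BU$
with $G=\tr^U(\cut G)$. We put
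\begin{equation}\label{eq:value}
\val G=\Tr^U\val{\cut G}.
\end{equation}
Another listing replaces $\val{\cut G}$ by
$(1_B\otimes r)\circ\val{\cut G}\circ(1_A\otimes r^{-1})$ for a permutation $r$,
and this has the same trace by axiom 2. For flat $G$, the two definitions agree
by axiom 3.

\begin{example}
A circle with one vertex of type $Z$ is cut into the cell $\one_Z$, so its value
is $\Tr^Z(1_Z)$. A circle with two vertices has value
$\Tr^{ZZ}(\sigma_{Z,Z})$.
\end{example}

\begin{lemma}\label{lem:ops}
Evaluation commutes with the three basic operations:
\[
\text{\rm(a)}\ \ \val{\tr^X(G)}=\Tr^X\val G,\qquad
\text{\rm(b)}\ \ \val{q\cdot G\cdot p}=q\circ\val G\circ p,\qquad
\text{\rm(c)}\ \ \val{G\otimes H}=\val G\otimes\val H.
\]
\end{lemma}

\begin{proof}
For flat graphs, (b) and (c) are immediate from~\eqref{eq:flat}.

(a) If the newly fused vertices are listed first, cutting $\tr^X(G)$ gives
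exactly $\cut G$. So the claim is
$\Tr^{XU}\val{\cut G}=\Tr^X\Tr^U\val{\cut G}$, which is axiom 3.

(b) Cutting $q\cdot G\cdot p$ gives
$(q\otimes 1_U)\cdot\cut G\cdot(p\otimes 1_U)$. Apply the flat case and axiom 1.

(c) We have $G\otimes H=\tr^U(G\otimes\cut H)$, where $U$ now comes from $H$. By
(a) and axiom 4, the claim for $G,H$ follows from the claim for $G,\cut H$. By
(b) and naturality of $\sigma$, the claim is symmetric in its two graphs. So we
may replace $G$ by $\cut G$ as well, and this is the flat case.
\end{proof}

\subsection{The Free Symmetric Traced Category}

\begin{theorem}\label{thm:traced}
For every symmetric traced category $\V$ and valuation $F:T\to\V$, there is a
unique traced functor $\widehat F:\FCsp^+(\mathbb H,T)\to\V$ with
$\widehat F\circ E=F$. It is given by $\widehat F|G|=\val G$.
\end{theorem}

\begin{proof}
Let $G:A\to B$ have value $f$. We first show that stretching does not change
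this value. By Lemma~\ref{lem:ops}, the two graphs in~\eqref{eq:stretch} have
values
\[
\Tr^Z\big((1\otimes\sigma_{Z,Z})\circ(f\otimes 1_Z)\big)
\qquad\text{and}\qquad
\Tr^Z\big((f\otimes 1_Z)\circ(1\otimes\sigma_{Z,Z})\big).
\]
Both equal $f$, by Lemma~\ref{lem:yank} with one of the two maps an identity. By
reordering, the same holds for any boundary vertex. Stretching an interior
vertex of $G=\tr^U(\cut G)$ amounts to stretching the corresponding output of
$\cut G$ before fusing, so this case follows by Lemma~\ref{lem:ops}(a). Thus
$\widehat F$ is well defined.

If $H:B\to C$ has value $h$, then~\eqref{eq:comp} and the same two lemmas give
\[
\val{H\circ G}=\Tr^B\big(\sigma_{B,C}\circ(f\otimes h)\big)
=\Tr^B\big((h\otimes 1_B)\circ\sigma_{B,B}\circ(f\otimes 1_B)\big)=h\circ f.
\]
Tensor products and traces are preserved by Lemma~\ref{lem:ops}. Identities,
symmetries and the graphs $E(g)$ are flat, and have the required values
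by~\eqref{eq:flat}.

For uniqueness, the action on words is forced. Every graph has the form
\begin{equation}\label{eq:normal}
G=\tr^U(\cut G)=\tr^U\big(q\cdot(K_1\otimes\dots\otimes K_n)\cdot p\big)
\end{equation}
with each $K_i$ a cell. By~\eqref{eq:perm}, this expresses $|G|$ in terms of the
$|E(g)|$ and the symmetric traced structure. So any traced functor extending $F$
sends $|G|$ to $\val G$.
\end{proof}

The soundness of graph rewriting comes from the same source. Let $L,R:A\to B$ be
graphs, and suppose that $L$ occurs as a subgraph of $G$. To \emph{rewrite} $G$
is to delete all of $L$ except its boundary, and to attach $R$ along that
boundary.

\begin{corollary}\label{cor:rewrite}
If $\val L=\val R$, then rewriting $L$ to $R$ does not change the value of $G$.
\end{corollary}

\begin{proof}
Let $K$ be the union of those cells of $\cut G$ that do not come from $L$. We
recover $G$ from $L\otimes K$ by fusing outputs with inputs, so
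$G=\tr^X(q\cdot(L\otimes K)\cdot p)$ for suitable $X,p,q$. The rewritten graph
is the same expression with $R$ in place of $L$. Apply Lemma~\ref{lem:ops}.
\end{proof}

\subsection{The Free Compact Closed Category}

\begin{theorem}\label{thm:compact}
For every compact closed category $\V$ and valuation $F:T\to\V$, there is a
unique symmetric monoidal functor $\widetilde F:\FCsp(\mathbb H,T)\to\V$ that
satisfies $\widetilde F\circ E=F$ and sends $(Z^*,|e_Z|,|d_Z|)$ to the chosen
dual of $FZ$ for each $Z\in O$.
\end{theorem}

\begin{proof}
Enlarge $T$ to a signature $T'$ by adding, for each $Z\in O$, a letter $Z^*$ and
generators $\eta_Z:I\to Z^*Z$ and $\epsilon_Z:ZZ^*\to I$. Extend $F$ by sending
these to the chosen dual of $FZ$. As $\V$ is traced, graphs over $T'$ have
values in $\V$.

Fusing the cells $E(\eta_Z)$ and $E(\epsilon_Z)$ along their vertices of type
$Z^*$ gives a graph $N_Z:Z\to Z$. Fusing them along their vertices of type $Z$
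gives a graph $N_{Z^*}:Z^*\to Z^*$. Up to wire-homeomorphism, these are the two
composites in~\eqref{eq:snake}. So both have identity values, by
Theorem~\ref{thm:traced}.

Given a signed graph $G:X\to Y$, fuse a copy of $E(\epsilon_Z)$ to each negative
vertex of type $Z$ in its domain, and a copy of $E(\eta_Z)$ to each one in its
codomain. Let the $Z^*$-vertex of the new cell take the vacated place in the
boundary. The result is an ordinary graph $G^\sharp:X\to Y$ over $T'$, and we
put
\[
\widetilde F|G|=\val{G^\sharp}.
\]
The operation $(-)^\sharp$ commutes with stretching, union and reordering. So
$\widetilde F$ is well defined and respects union and reordering. We also have
\[
E(g)^\sharp=E(g),\quad e_Z^\sharp\sim E(\eta_Z),\quad
d_Z^\sharp\sim E(\epsilon_Z),\quad \one_Z^\sharp=\one_Z,\quad
\one_{Z^*}^\sharp\sim N_{Z^*}.
\]
Hence $\widetilde F$ acts as required on generators, caps, cups and identities,
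and by reordering on symmetries.

The graph $H^\sharp\circ G^\sharp$ is $(H\circ G)^\sharp$ with a copy of $N_Z$
inserted wherever two negative vertices of type $Z$ were fused. By
Corollary~\ref{cor:rewrite}, we may rewrite each such copy to $\one_Z$ without
changing the value. What remains is a stretching of $(H\circ G)^\sharp$. Thus
$\val{(H\circ G)^\sharp}=\val{H^\sharp\circ G^\sharp}
=\val{H^\sharp}\circ\val{G^\sharp}$.

For uniqueness, it suffices to build every signed graph, up to $\sim$, from the
$E(g)$, $e_Z$ and $d_Z$ using the symmetric monoidal structure. When there are
no negative vertices, use~\eqref{eq:normal}, fusing one letter at a time by
\[
\tr^Z(G)\sim(\one\otimes d_Z)\circ(G\otimes\one_{Z^*})\circ
(\one\otimes(\sigma_{Z^*,Z}\cdot e_Z)).
\]
Otherwise, after reordering, $G$ has type $XZ^*\to Y$ or $X\to Z^*Y$. Moving
this negative vertex to the other list gives $G':X\to YZ$ or $G':ZX\to Y$, and
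respectively
\[
G\sim(\one_Y\otimes d_Z)\circ(G'\otimes\one_{Z^*})
\qquad\text{or}\qquad
G\sim(\one_{Z^*}\otimes G')\circ(e_Z\otimes\one_X).
\]
As $G'$ has fewer negative vertices, the result follows by induction.
\end{proof}

\begin{remark}
Without the condition on duals, $\widetilde F$ is unique up to monoidal natural
isomorphism. Any symmetric monoidal extension of $F$ sends
$(Z^*,|e_Z|,|d_Z|)$ to some dual of $FZ$, and two duals are related by a unique
isomorphism compatible with their caps and cups. Tensor products of these
isomorphisms and of the identities $1_{FZ}$ are natural with respect to $E(g)$,
$e_Z$ and $d_Z$, hence with respect to all signed graphs.
\end{remark}

\section{Conclusion}

Every string graph is a union of cells, reordered and then fused. We have used
this description as the definition of its value, and each trace axiom then has a
specific task. Axiom 2 makes the value independent of the order of the cuts.
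Axioms 1, 3 and 4 make it commute with reordering, fusing and union. Axiom 5
enters only through Lemma~\ref{lem:yank}, which accounts for both composition
and wire-homeomorphism.

The argument also covers the rewrite categories $\FCsp^+(\mathcal R,T)$ and
$\FCsp(\mathcal R,T)$ of~\cite{Kis12}, in which graphs are further identified by
a set $\mathcal R$ of rewrite rules. Suppose that the two sides of each rule
have the same value. A rewrite of a signed graph $G$ is also a rewrite of
$G^\sharp$, so by Corollary~\ref{cor:rewrite} both $\widehat F$ and
$\widetilde F$ are constant on $\mathcal R$-equivalence classes. They therefore
factor uniquely through these quotients.

\end{document}
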